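\documentclass{epl}
\usepackage{amsmath,amssymb}

\title{Functional RG without loop expansion: exact linearized flow and
stability of the random periodic fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The zero temperature functional RG (FRG) flow of a pinned manifold is known,
for a general disorder correlator $R(u)$, to four loops in $d=0$ and to three
loops in any $d$. For periodic disorder we obtain it exactly, in any $d$ and at
any disorder strength, to first order in an arbitrary deviation of $R(u)$ from
the fixed point shape. The linearized flow is an average over a random step
function built from the shocks. Its eigenvalues are the probabilities that $n$
points are swept by $n$ different shocks. For $d\le 3$ we deduce that the
continuum beta function exists non-perturbatively and has a non-trivial zero,
and that this fixed point is linearly stable in all directions. In $d=0$ all
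quantities are explicit: the four loop result is checked, higher loops are
generated, and the loop expansion is shown to diverge.
\end{abstract}

At large scale, an elastic manifold of internal dimension $d$ in a random
potential is governed by a zero temperature fixed point of the functional RG
(FRG) \cite{Fisher}. The running coupling is a whole function, the disorder
correlator $R(u)$, and $\Delta=-R''$ has a cusp at the origin. A periodic
$R(u)$ describes charge density waves and the Bragg glass \cite{periodic}.
Because of the cusp the loop expansion contains ``anomalous'' terms, made of
derivatives at $u=0^+$, which the usual Feynman rules leave undetermined
\cite{twoloop}.

Le Doussal \cite{LD06,LD10} identified $R(u)$ with an observable, the
covariance of the free energy in a displaced harmonic well. In $d=0$, where the
problem is that of decaying Burgers turbulence, he derived the beta function to
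four loops, anomalous terms included. For general $d$ it is known to three
loops \cite{WHL}. The resulting series in $\epsilon=4-d$ behave poorly, and
Husemann and Wiese \cite{HW} asked for an exact solution that would shed light
on their large orders. A finite number of loops cannot decide whether a fixed
point exists, or is stable, in $d=3$ and below.

One direction in function space is better understood. For periodic disorder a
parabolic $\Delta(u)$ keeps its shape under the flow. Wiese and Fedorenko
\cite{WF} argued that its amplitude renormalizes like the coupling of the
$O(-2)$ $\phi^4$ model, using a supersymmetric sum over stationary points in
which the cusp is dropped. That model describes loop-erased random walks
\cite{WF,HS}, in line with earlier conjectures \cite{NM}. In $d=0$ the parabola
corresponds to a Brownian initial velocity, whose shocks follow the additive
coalescent \cite{AP}. These results concern a single amplitude. The functional
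content of the FRG, and the stability of its fixed point, lie in the infinitely
many other directions.

In this Letter we compute the flow in all these directions, to linear order in
the change of shape and with no expansion in the disorder strength. The result
holds for the true ground state in any $d$, so all anomalous terms are
included. On the way we prove the identification of Ref.~\cite{WF} for ground
states, together with a positivity property of the $O(-2)$ model. We then treat
$d=0$ in closed form and compare with Ref.~\cite{LD06}. Finally we establish the
existence and linear stability of the fixed point for $d\le3$.

The model has a one-component field $u_x$ on a periodic lattice of $L^d$ sites,
with energy
\begin{equation}
H_v[u]=\tfrac12\sum_{xy}K_{xy}(u_x-v)(u_y-v)+\sum_x V_x(u_x),
\qquad K=-\nabla^2+m^2 .
\end{equation}
The $V_x$ are independent centered Gaussian functions of period one, with
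covariance $R_0(u-u')$. Let $\hat V(v)$ be the free energy. Following
Ref.~\cite{LD06}, the renormalized correlator is
$R(v-v')=L^{-d}\,\overline{\hat V(v)\hat V(v')}$. Additive constants in $R_0$
and $R$ are ignored throughout. Unless stated otherwise $T=0$, and $u_x(v)$
denotes the ground state. Our reference disorder is
\begin{equation}
R_0(u)=\sigma\, r(u),\qquad r(u)=-\tfrac1{24}u^2(1-u)^2,\qquad 0\le u\le1 .
\label{ref}
\end{equation}
Then $\Delta_0=\frac\sigma2B_2(u)$, where $B_2(u)=\frac16-u(1-u)$ is extended
periodically. The force $V_x'$ is $\sqrt\sigma$ times a Brownian bridge with
its mean removed.

To state the results, start $n$ independent continuous time random walks, with
generator $\nabla^2$ and killing rate $m^2$, at $x_1,\dots,x_n$. Let $\ell_z$ be
the total time they spend at $z$, and define
\begin{equation}
q(x_1,\dots,x_n)={\bf E}\Big[\frac{\det(K+\sigma\ell)}{\det K}\,
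e^{-\frac\sigma2\sum_z\ell_z^2}\Big],\qquad q_n=q(x,\dots,x),
\label{q}
\end{equation}
where $\ell$ is regarded as a diagonal matrix. Statements (I) and (II) below hold
for all $d$, $L$, $m>0$ and $\sigma>0$.

(I) {\it The invariant line.} For the disorder (\ref{ref}), the displacement of
a site over one period is a pure step function,
\begin{equation}
b(v)\equiv u_x(v)-u_x(0)=\sum_s p_s\,{\bf 1}(v_s\le v),\qquad \sum_sp_s=1 .
\label{bridge}
\end{equation}
The shock positions $v_s$ are independent, uniform on $[0,1]$, and independent
of the sizes $p_s$. The probability that $n$ indices drawn independently with
weights $p_s$ are all different is $q_n$. Moreover
\begin{equation}
R=\sigma_R\,r,\qquad \frac{d\sigma_R}{d\sigma}=q_4>0,\qquad
(-\partial_\sigma)^kq_n\ge0\quad\mbox{for all }k,n .
\label{line}
\end{equation}

(II) {\it The linearized flow.} Let $R_0=\sigma r+\eta\rho$. Here $\rho$ is any
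even function of period one which is $C^4$ on $[0,1]$ and has $\rho'(0^+)=0$; a
cusp in $\rho''$ is allowed. Then $\delta R=\partial_\eta R|_{\eta=0}$ is
\begin{equation}
\delta R(v)={\cal P}\rho(v)-v(1-v)\,({\cal P}\rho)'(0^+),\qquad
{\cal P}\rho(v)=\overline{\rho(b(v))},\qquad 0\le v\le1 .
\label{main}
\end{equation}
For $n\ge4$ and $\rho\in C^n[0,1]$,
\begin{equation}
\sup_{[0,1]}|\delta R^{(n)}|\le q_n\,\sup_{[0,1]}|\rho^{(n)}| .
\label{contraction}
\end{equation}
If $\rho$ is a polynomial of degree $n\ge4$, so is $\delta R$, and the leading
coefficient is multiplied by exactly $q_n$.

The symmetry $u\to1-u$ selects even $n$. On polynomials modulo quadratics, the
linearized beta function for $m^{-\epsilon}R$ is therefore the triangular
operator
${\cal L}=\epsilon+(-m\partial_m{\cal P}){\cal P}^{-1}$. Its eigenvalues are
\begin{equation}
\epsilon+\gamma_n,\qquad \gamma_n=-m\partial_m\ln q_n,\qquad n=4,6,8,\dots
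\label{spectrum}
\end{equation}

(III) {\it The fixed point.} Let $d\le3$, $\lambda=\sigma m^{-\epsilon}$ and
$g=\sigma_Rm^{-\epsilon}$. In the continuum limit, i.e. $L\to\infty$ and then
$m\to0$ at fixed $\lambda$, the $q_n$ and $g$ converge to functions of
$\lambda$ alone. The function $g(\lambda)$ increases strictly from $0$ to a
finite value $g^*$. The beta function
\begin{equation}
\beta(g)=\epsilon\lambda\,\frac{dg}{d\lambda}=\epsilon\lambda\,q_4(\lambda)
\label{beta}
\end{equation}
is positive on $(0,g^*)$ and tends to zero at $g^*$. The first order effect on
$m^{-\epsilon}R$ of any change $r\to r+\eta\rho$ of the bare shape tends to zero
as $\lambda\to\infty$, uniformly with its first four derivatives.

We begin with a remark on degeneracies. Almost surely no $v$ admits three
ground states, and a given $v$ admits only one. Indeed, ground states solve
$K(u-v)+V'(u)=0$, so two of them cannot differ by an integer vector. Given
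three of them, one can therefore find two smooth periodic potentials $W^{1,2}$
which are constant on small boxes around the three states, and which shift the
two differences between the box minima independently. Conditionally on the rest
of $V$, the components of $V$ along $W^{1,2}$ have a density in the plane. A
threefold degeneracy at some $v$ confines them to a Lipschitz curve, which has
probability zero. Countably many boxes and potentials cover all cases. The same
argument with a single $W$ gives the second claim.

To find the law of the shocks we approximate the potential by
\begin{equation}
V_x(u)=\frac\kappa2\sum_{j=1}^M\min_{h\in\mathbb Z}(u-\phi_{xj}-h)^2,
\qquad \kappa^2M=\sigma,
\end{equation}
with independent uniform phases $\phi_{xj}$. We call $i=(x,j)$ a {\it tooth} and
write $x_i$ for its site. By Donsker's theorem this potential, minus its mean,
converges in law to (\ref{ref}) in the uniform norm as $M\to\infty$. By
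uniqueness, so do the ground states at any finite set of values of $v$.
Minimizing over $u$ at fixed integers $h_i$ leaves the energy
$\frac12Y\cdot QY$, where $Y_i=h_i+\phi_i-v$ and
\begin{equation}
Q_{ij}=\kappa\delta_{ij}-\kappa^2\Gamma_{x_ix_j},\qquad
\Gamma=(K+\kappa M)^{-1},\qquad u_x-v=\kappa\sum_i\Gamma_{xx_i}Y_i .
\label{Q}
\end{equation}
Thus $Q$ is the Laplacian of the conductances $c_{ij}=\kappa^2\Gamma_{x_ix_j}>0$
plus a mass $\mu=\kappa m^2/(m^2+\kappa M)$. Finding the $h_i$ is a closest
point problem in a lattice of Voronoi's first kind \cite{Voronoi}. At $v=0$ the
optimal $Y$ is uniform on the Voronoi cell, which has unit volume.

Consider the points $Y$ which can be written
\begin{equation}
(QY)_i=\mu\big(\tau_i-\tfrac12\big)+\sum_{j\ne i}c_{ij}\theta_{ij},\qquad
0<\tau_i<1,\qquad \theta_{ij}=-\theta_{ji}\in[-\tfrac12,\tfrac12],
\label{param}
\end{equation}
with $\theta_{ij}=\frac12{\rm sgn}(\tau_i-\tau_j)$ whenever $\tau_i\ne\tau_j$.
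This parametrization is borrowed from total variation minimization
\cite{Chambolle}. If the well is moved from $0$ to $v\in[0,1]$, the change
$h\to h+k$ costs
\begin{equation}
\mu\sum_i\Big[\tfrac12k_i(k_i-1)+k_i(\tau_i-v)\Big]
+\sum_{i<j}c_{ij}\Big[\tfrac12(k_i-k_j)^2+\theta_{ij}(k_i-k_j)\Big].
\end{equation}
The choice $k_i={\bf 1}(\tau_i<v)$ minimizes every bracket separately over the
integers, and the first ones strictly if $v\ne\tau_i$. Hence such a $Y$ lies in
the Voronoi cell, and tooth $i$ jumps once, at $v=\tau_i$. In particular $Y$
determines the $\tau_i$.

Now fix the partition of the teeth into clusters $C$ with a common value
$\tau_C$. Bonds between clusters only translate $QY$. Inside $C$ the
$\theta_{ij}$ sweep out a graphical zonotope in the hyperplane of zero sum. In
coordinates omitting one tooth, its volume is the sum $t(C)$, over spanning
trees of $C$, of the products of conductances \cite{zonotope}. The remaining
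coordinate $\sum_{i\in C}(QY)_i$ varies as $\mu|C|\tau_C$. The volume element in
$Y$ is therefore
\begin{equation}
\frac1{\det Q}\prod_C\mu|C|\,t(C)\,d\tau_C .
\label{forest}
\end{equation}
By the matrix-tree theorem \cite{Chaiken} the total mass of (\ref{forest}) is
one, so the points (\ref{param}) fill the cell up to a null set. We conclude
that the clusters are the trees of a random spanning forest with weight $\mu$
per root, and that they jump at independent uniform positions.

Next we compute the probability that $n$ given teeth, $n_z$ of them at site $z$,
lie in different trees. This happens when their paths to the roots are disjoint.
Suppose these paths cover a set $A$ of teeth, $N_z$ of them at $z$. The rest of
the forest has total weight $\det Q_{A^c}$ \cite{Chaiken}. From (\ref{Q}) and
$\det(1-XX')=\det(1-X'X)$,
\begin{equation}
\frac{\det Q_{A^c}}{\det Q}=\kappa^{-|A|}\,\frac{\det(K+\kappa N)}{\det K}.
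\end{equation}
A path through teeth at the sites $z_0,\dots,z_k$, with its share of
$\kappa^{-|A|}$, has weight
$\frac{m^2}{m^2+\kappa M}\prod_{l=1}^k\kappa\Gamma_{z_{l-1}z_l}$. This is
$M^{-k}$ times the probability that a killed walk started at $z_0$, carrying a
Poisson clock of rate $\kappa M$, rings exactly at $z_1,\dots,z_k$. Counting the
choices of distinct teeth, the required probability is
\begin{equation}
{\bf E}\Big[\frac{\det(K+\kappa N)}{\det K}
\prod_z\prod_{j=n_z}^{N_z-1}\Big(1-\frac jM\Big)_+\Big],
\label{qM}
\end{equation}
where, given the walks, $N_z-n_z$ is Poisson with mean $\kappa M\ell_z$. As
$M\to\infty$, $\kappa N_z\to\sigma\ell_z$ with all moments, and the product over
$j$ tends to $e^{-\sigma\ell_z^2/2}$. So (\ref{qM}) converges to (\ref{q}).

Since $\kappa M\Gamma\to1$, Eq.~(\ref{Q}) shows that $u_x(v)-u_x(0)$ is
asymptotically the fraction of the teeth at $x$ which have jumped. Order the
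clusters by decreasing size, and take a subsequence along which their fractions
at each site converge in law to numbers $S_{sx}$. The small clusters obey a law
of large numbers, so that, as is usual for exchangeable increments
\cite{Kallenberg},
\begin{equation}
u_x(v)-u_x(0)=a_xv+\sum_sS_{sx}{\bf 1}(v_s\le v),\qquad a_x=1-\sum_sS_{sx},
\end{equation}
with independent uniform $v_s$. The drift $a_x$ vanishes. On the one hand
$q_n\ge\overline{a_x^n}$. On the other hand, for any $t>0$ the bracket in
(\ref{q}) is at most $C_te^{-t\ell_x}$, with $C_t$ independent of $n$, and
$\ell_x$ is at least a sum of $n$ independent waiting times of rate $K_{xx}$.
Thus $q_n\le C_t(1+t/K_{xx})^{-n}$ for every $t$, which forces $a_x=0$. This
proves (\ref{bridge}), with $p_s=S_{sx}$, and the interpretation of $q_n$. It
also gives $\overline{\sum_sS_{sx}S_{sy}}=1-q(x,y)$.

Let $S_s=\sum_xS_{sx}$. Since $\hat V'(v)=m^2\sum_x(v-u_x(v))$ and $\hat V$ is
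periodic,
\begin{equation}
\hat V(v)=\hat V_{\rm av}+\frac{m^2}2\sum_sS_s\,B_2(v-v_s),
\label{Vhat}
\end{equation}
where $\hat V_{\rm av}$ is the average over a period. By translation invariance
in $v$, $\hat V_{\rm av}$ contributes only a constant to $R$. For uniform $v_s$
the covariance of $\frac12B_2(v-v_s)$ is $r$. Hence $R=\sigma_Rr$ with
\begin{equation}
\sigma_R=m^4L^{-d}\,\overline{\textstyle\sum_sS_s^2}=m^4\sum_y\big(1-q(x,y)\big).
\label{sigmaR}
\end{equation}

The dependence on $\sigma$ follows from a field representation. Let the $\xi_z$
be independent centered Gaussians of variance $\sigma$, let $G=(K+i\xi)^{-1}$,
and put $\langle f\rangle_\xi={\bf E}_\xi[f\det(K+i\xi)]/\det K$. This is the
Hubbard--Stratonovich form of the $O(-2)$ model with interaction
$\frac\sigma8(\phi^2)^2$. The determinant is affine in each $\xi_z$, so the shift
$\xi\to\xi-i\sigma\ell$ shows that $\langle e^{-i\xi\cdot\ell}\rangle_\xi$ equals
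the bracket in (\ref{q}), which is positive. By the Feynman--Kac formula each
$G_{xy}$ is a positive mixture of such exponentials. Therefore {\it every product
of matrix elements of $G$ has a non-negative average}, and
\begin{equation}
q(x_1,\dots,x_n)=\langle\chi_{x_1}\cdots\chi_{x_n}\rangle_\xi,\qquad
\chi_x=m^2\sum_yG_{xy}.
\label{chi}
\end{equation}
Under $i\xi_z\to i\xi_z+a$ the determinant is multiplied by $1+aG_{zz}$, and
$G_{xy}\to G_{xy}-aG_{xz}G_{zy}/(1+aG_{zz})$. In the determinant times a product
of $G$'s, the terms in which at most one factor is corrected are thus affine in
$a$. Since $\partial_\sigma$ acts as $-\frac12\sum_z\partial_a^2$ at $a=0$,
\begin{equation}
-\partial_\sigma\Big\langle\prod_\alpha G_{x_\alpha y_\alpha}\Big\rangle_\xi
=\sum_z\sum_{\alpha<\alpha'}\Big\langle G_{x_\alpha z}G_{zy_\alpha}\,
G_{x_{\alpha'}z}G_{zy_{\alpha'}}
\prod_{\nu\ne\alpha,\alpha'}G_{x_\nu y_\nu}\Big\rangle_\xi .
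\label{pinch}
\end{equation}
Each derivative pinches two lines together and produces averages of the same
kind. Iterating gives $(-\partial_\sigma)^kq_n\ge0$. Applying (\ref{pinch}) once
to (\ref{sigmaR}) gives $d\sigma_R/d\sigma=\langle\chi_z^4\rangle_\xi=q_4$. This
completes the proof of (I).

With a single factor, (\ref{pinch}) gives $\langle G\rangle_\xi=K^{-1}$. Then
(\ref{sigmaR}) is the four point vertex of the $O(-2)$ model at zero momentum,
as proposed in Ref.~\cite{WF}. Eq.~(\ref{line}) adds that $\sigma_R$ determines
$\sigma$, so that the flow closes on $\sigma_R$ non-perturbatively. It also shows
that successive truncations of the series for $\sigma_R$ in powers of $\sigma$
are alternately upper and lower bounds.

We turn to (II). Write $\rho$ as a multiple of $r$ plus a function whose third
derivative is continuous on the circle. The first part only changes $\sigma$ and
is covered by (\ref{line}). For the second part, the ratios of the Fourier
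coefficients of $\rho$ and $r$ are square summable. The perturbed Gaussian
measure then has a density with respect to the unperturbed one, and this density
is differentiable in $\eta$ in mean square. Also $\hat V$ at $T>0$ converges with
all moments as $T\to0$. We may therefore differentiate at $T>0$ and let $T\to0$
afterwards. Gaussian integration by parts gives
\begin{eqnarray}
&&L^d\,\delta R(v)=\sum_x\overline{\langle\rho(u_x-u_x')\rangle_{v,0}}
+\overline{\hat V(0)\Sigma(v)}+\overline{\hat V(v)\Sigma(0)},
\label{ibp}\\
&&\Sigma(v)=\frac1{2T}\sum_x\langle\rho(u_x-u_x')-\rho(0)\rangle_{v,v},
\end{eqnarray}
where $\langle\cdot\rangle_{v,v'}$ is the thermal average over two copies of one
sample, in wells centered at $v$ and $v'$. The first term of (\ref{ibp}) tends to
$L^d{\cal P}\rho(v)$. The other two come from droplets. We claim that, as a
measure in $v$,
\begin{equation}
\Sigma(v)\ \longrightarrow\ \sum_s\frac{\delta(v-v_s)}{m^2S_s}
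\sum_x\big[\rho(S_{sx})-\rho(0)\big]\qquad(T\to0).
\label{Sigma}
\end{equation}

This is the two-level estimate of Ref.~\cite{LD06}, and here its error can be
controlled. Let $U=\sum_xu_x$. Since $K_{xy}\le0$ for $x\ne y$, the thermal
covariances of the $u_x$ are non-negative, also when the measure is restricted
to a box \cite{FKG}. Using $|\rho(w)-\rho(0)|\le Cw^2$ we get
\begin{equation}
|\Sigma(v)|\le\frac CT\sum_x{\rm Var}(u_x)\le\frac CT{\rm Var}(U)
=\frac C{m^2}\,\partial_v\langle U\rangle .
\label{FKGbound}
\end{equation}
The total mass of $|\Sigma|$ over a period is thus at most $CL^d/m^2$. Because
the motion at $T=0$ consists only of jumps, the mass outside small windows around
the $J$ largest shocks is arbitrarily small for large $J$ and $T\to0$.

At one of these shocks there are exactly two ground states. Surround them by
boxes of side $\delta$. In a narrow enough window the remaining configurations
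have exponentially small weight. The relative weight $\pi$ of the upper box rises
from $0$ to $1$, and $\partial_v\pi=(m^2/T)\,\pi(1-\pi)(S_s+O(\delta))$. Hence
$T^{-1}\int\pi(1-\pi)\,dv=1/(m^2S_s)+O(\delta)$, and two copies in different boxes
produce the term $s$ of (\ref{Sigma}) up to $O(\delta)$. Two copies in the same
box contribute $O(\delta)$, by (\ref{FKGbound}) applied within that box. Letting
$\delta\to0$ and $J\to\infty$ proves (\ref{Sigma}).

The bound on the total mass allows us to average (\ref{Sigma}) against
(\ref{Vhat}). Different shocks do not contribute, since their positions are
independent and $B_2$ has zero mean. For one and the same shock the factor
$m^2S_s$ cancels. Up to constants, each of the last two terms of (\ref{ibp}) thus
tends to
\begin{equation}
\tfrac12L^d\,B_2(v)\ \overline{\textstyle\sum_s[\rho(p_s)-\rho(0)]} .
\label{self}
\end{equation}
Finally, in (\ref{bridge}) each $p_s$ is included independently with probability
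$v$. With $D_p\rho(w)=\rho(w+p)-\rho(w)$, differentiation in $v$ gives
\begin{equation}
({\cal P}\rho)^{(n)}(v)=\overline{\sum_{s_1,\dots,s_n\ {\rm distinct}}
D_{p_{s_1}}\cdots D_{p_{s_n}}\rho\,\big(b^\circ(v)\big)},
\label{diff}
\end{equation}
where $b^\circ$ omits these $n$ shocks. For $n=1$ and $v=0$ this is the average
appearing in (\ref{self}), and (\ref{main}) follows. The droplet term thus cancels
exactly the $|v|$ singularity of ${\cal P}\rho$: no supercusp is generated, at
any disorder strength.

The summand of (\ref{diff}) is bounded by
$p_{s_1}\cdots p_{s_n}\sup|\rho^{(n)}|$, and it equals
$p_{s_1}\cdots p_{s_n}\rho^{(n)}$ for a polynomial of degree $n$. The products of
sizes sum on average to $q_n$. This gives (\ref{contraction}) and the statement
on polynomials. In particular (\ref{main}) returns $q_4r$ for $\rho=r$, in
agreement with (\ref{line}), so it holds for both parts of $\rho$. This proves
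(II).

By (\ref{chi}), $q_n$ is the zero momentum matrix element of the operator
$\phi^1\phi^2\cdots\phi^n$. The whole stability spectrum (\ref{spectrum}) can
therefore be read off, to any order in $\epsilon$, from the traceless symmetric
tensor operators of the $O(-2)$ model.

Let us now take $d=0$, i.e. decaying Burgers turbulence on a circle, with
$\lambda=\sigma/m^4$ and $g=\sigma_R/m^4$. In (\ref{q}), $m^2\ell$ is a sum of $n$
exponential variables, and one integration by parts gives
\begin{equation}
q_n=\int_0^\infty\frac{t^{n-2}}{(n-2)!}\,e^{-t-\lambda t^2/2}\,dt\quad(n\ge2),
\qquad g=1-q_2=\lambda q_3 .
\label{q0}
\end{equation}
These integrals obey $\partial_\lambda q_n=-\binom n2q_{n+2}$ and
$q_n-q_{n+1}=n\lambda q_{n+2}$. Therefore
\begin{equation}
\beta=4\lambda q_4=2(1-g)-\frac{2g}\lambda,\qquad
\gamma_n=-2(n-1)\Big(1-\frac{q_{n+1}}{q_n}\Big).
\label{beta0}
\end{equation}
As $\lambda\to\infty$ the flow reaches $g^*=1$, and $q_{n+1}/q_n\to0$. The
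eigenperturbations decay as $m^{\omega_n}$, with $\omega_n=2n-6$.

The operator ${\cal P}$ is explicit as well. All conductances are now equal, and
$\mu/c_{ij}=a\equiv\sqrt{M/\lambda}$. By (\ref{forest}) and Cayley's formula, the
probability that $k$ teeth have jumped before $v$ is
\[
\binom Mk\,\frac{a\,v(1-v)\,(av+k)^{k-1}\,\big(a(1-v)+M-k\big)^{M-k-1}}
{(a+M)^{M-1}} .
\]
Stirling's formula at $k=wM$ then gives
\begin{equation}
{\cal P}\rho(v)=\int_0^1\frac{v(1-v)\,\rho(w)\,dw}{\sqrt{2\pi\lambda\,w^3(1-w)^3}}\,
\exp\Big[-\frac{(w-v)^2}{2\lambda w(1-w)}\Big].
\label{kernel}
\end{equation}
The kernel is the law of the bridge of a stable subordinator of index $1/2$, as
expected from Ref.~\cite{AP}.

These formulas contain all loop orders. Eliminating $\lambda$ from the first
equation in (\ref{beta0}) gives
$g\beta\beta'=\beta^2-(2+4g)\beta+8g(1-g)$. Writing
$\beta=4\sum_{k\ge1}(-1)^{k-1}e_kg^k$, we get $e_1=1$, $e_2=3$ and
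\begin{equation}
e_k=2e_{k-1}+(k-2)\sum_{i=1}^{k-1}e_ie_{k-i},\qquad k\ge3 .
\end{equation}
Hence $e_k\ge2(k-1)e_{k-1}$, and $e_k\ge2^{k-1}(k-1)!$. {\it The loop expansion
of the $d=0$ beta function diverges}, although the function (\ref{beta0}) that it
represents is smooth and has a stable zero. The first terms are
\begin{eqnarray}
\beta&=&4g-12g^2+48g^3-360g^4+3744g^5-48384g^6+736128g^7-\cdots,
\label{series}\\
\gamma_n&=&-2n(n-1)g+n(n-1)^2\big[4g^2-10ng^3+4(7n^2+3n+6)g^4\nonumber\\
&&\qquad-\,4(21n^3+25n^2+56n+48)g^5+\cdots\big].
\label{gseries}
\end{eqnarray}

We can compare with the four loop equation of Ref.~\cite{LD06}. In its
normalization $\tilde R=4gr$, $\epsilon=4$ and $\zeta=0$. For this function
$\tilde R'''(u)^2-\tilde R'''(0^+)^2=-8g[\tilde R''(u)-\tilde R''(0)]$, so each
group of normal and anomalous terms is proportional to $r$. Their sum reproduces
(\ref{series}) through $g^5$. Linearizing the same equation reproduces
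(\ref{gseries}) through $g^4$. The later terms displayed belong to five and six
loops.

A finer test of the anomalous terms is the coefficient $\alpha_n$ in
${\cal L}w^n=(4+\gamma_n)w^n+\frac14\alpha_nw^{n-2}+\cdots$, where now
$w=u-\frac12$ and $n\ge6$. For the bridge (\ref{kernel}), a given partition of
$n$ draws into $j$ groups of sizes $n_l$ has probability
$\lambda^{n-j}q_{2n-j}\prod_l(2n_l-3)!!$ \cite{Pitman}. The term $w^{n-2}$ of
${\cal P}w^n$ comes from the partitions with one pair, or one triple, and
otherwise singletons. Its coefficient is $\frac14q_nA_n$, with
$A_n=\binom n2\lambda(1-2\lambda q_{n+2}/q_n)$. It follows that
$\alpha_n=4\lambda\partial_\lambda A_n+A_n(\gamma_n-\gamma_{n-2})$, i.e.
\begin{equation}
\frac{\alpha_n}{n(n-1)}=2g-4(n-1)g^2+4(3n^2-5n+3)g^3
-8(5n^3-12n^2+23n-18)g^4+\cdots
\end{equation}
The four loop equation gives the same four polynomials. The last one depends on
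its anomalous coefficients $\frac16$ and $\frac1{10}$.

It remains to prove (III) for $d=1,2,3$. By (\ref{line}) and Bernstein's theorem
\cite{Feller}, $q_n$ is the Laplace transform in $\lambda$ of a probability
measure on $[0,\infty)$. By (\ref{pinch}), the $k$-th moment of this measure is
$m^{k\epsilon}$ times a sum of $\prod_{j<k}\binom{n+2j}2$ Feynman graphs with
propagator $K^{-1}$. They are obtained from $n$ lines issued from $x$ by $k$
successive pinchings. The lines with a free end sum to one and can be removed.

The remaining $2k$ lines always split into two spanning trees, as one sees by
induction. If the two pinched lines belong to different trees, each tree absorbs
the new vertex. If they belong to the same tree, that tree acquires a single
cycle, which passes through the new vertex; one line of the cycle at this vertex
is then handed to the other tree. Pinching a line with a free end creates one new
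line, which is given to a tree not yet containing the new vertex.

The Cauchy--Schwarz inequality between the two trees bounds each graph by
$I_1^k$, where $I_1=\sum_y(K^{-1})_{xy}^2$, and $m^\epsilon I_1$ stays bounded for
$d<4$. The same inequality shows that each graph is continuous in the $L^2$ norm
of the rescaled propagator. This propagator converges in $L^2$ as $L\to\infty$,
and again as $m\to0$. So all the moments converge, and they are bounded by
$C_n^k(k!)^2$. By Carleman's criterion on the half line \cite{Feller} they
determine a unique measure. Hence $q_n(\lambda)$ has a continuum limit, which is
positive and non-increasing, and $g(\lambda)=\int_0^\lambda q_4$. In this limit,
lowering $m$ at fixed $\sigma$ amounts to raising $\lambda$, with
$-m\partial_m=\epsilon\lambda\partial_\lambda$.

To bound $g$, generate the forest (\ref{forest}) by Wilson's algorithm
\cite{Wilson}. The walks on teeth that it uses are the killed lattice walks above,
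observed at the rings of their clocks, with a uniform choice of tooth at each
ring. Two teeth at $x$ and $y$ can belong to the same tree only if the two lattice
walks visit a common site. One of them must then travel a distance $|x-y|/2$
before it is killed. Thus $1-q(x,y)\le Ce^{-cm|x-y|}$ for $m\le1$, uniformly in
$\sigma$. By (\ref{sigmaR}), $g$ is bounded by a constant depending only on $d$.
It therefore increases to a finite limit $g^*$. Since $q_4$ is non-increasing,
\begin{equation}
0<\lambda\,q_4(\lambda)\le2\,[\,g(\lambda)-g(\lambda/2)\,]\longrightarrow0
\qquad(\lambda\to\infty),
\label{decay}
\end{equation}
which proves the claims on $\beta$.

Now change the bare shape to $r+\eta\rho$, and take the derivative in $\eta$
before the continuum limit. By (\ref{contraction}), the fourth derivative of the
resulting change in $m^{-\epsilon}R$ is at most
$\lambda q_4\sup|\rho''''|$. This change is symmetric under $u\to1-u$ and has
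zero slope at $0^+$, so its fourth derivative controls the lower ones. It
vanishes as $\lambda\to\infty$ by (\ref{decay}). This completes the proof of
(III). Since $q_n\le q_4$ for $n\ge4$, no direction decays more slowly than the
one along the line.

In summary, for periodic disorder the $T=0$ FRG flow has been obtained exactly on
the line of parabolic correlators and to first order off it, in any dimension.
Its spectrum is given by shock statistics, Eq.~(\ref{spectrum}). In $d\le3$ this
yields a non-perturbative fixed point which is linearly stable against every
admissible change of shape. In $d=0$ it extends the four loop beta function of
Ref.~\cite{LD06} to all orders in this sector. We have not obtained the terms of
second and higher order in the change of shape, and the method does not reach the
random field or random bond fixed points. For $d=1,2,3$ we have shown that
perturbations decay, but not at which power of $m$. That power, non-linear
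stability, and the limit $m\to0$ at fixed $T>0$ are not settled here.

\end{document}
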